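\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[$L_{p,q}$-estimates by a partition of unity]{Weighted $L_{p,q}$-estimates for higher order systems on Reifenberg flat domains by a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Choi and Kim on weighted $L_{p,q}$-estimates and unique solvability for divergence type higher order elliptic and parabolic systems with $\mathrm{BMO}_x$ coefficients on Reifenberg flat domains. The domain is reduced to a half space by a partition of unity that varies slowly in the logarithm of the distance to the boundary. This replaces both the comparison estimates at the rough boundary and the level set argument.
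\end{abstract}

\maketitle

\section{Introduction}

We consider the Dirichlet problem for the parabolic system
\begin{equation}\label{system}
\cP u:=u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha
\quad\text{in }\,\Omega_T=(-\infty,T)\times\Omega,
\end{equation}
and for its elliptic counterpart. Here $T\in(-\infty,\infty]$, the function $u$ takes values in $\bC^n$, and
\[
\cL u=\sum_{|\alpha|\le m,\,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u)
\]
has bounded measurable $n\times n$ matrix coefficients. The leading coefficients are elliptic in the sense of Legendre--Hadamard and have small mean oscillations in $x$, with no regularity in $t$ ($\mathrm{BMO}_x$ coefficients). The domain $\Omega\subseteq\bR^d$ is Reifenberg flat and may be unbounded.

Choi and Kim \cite{CK} proved that \eqref{system} is uniquely solvable, with the natural estimate, in Sobolev spaces with Muckenhoupt weights and mixed norms. In this paper we give a simpler proof of their three main theorems, with the same hypotheses and the same dependence of the constants.

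A Reifenberg flat boundary need not be a graph, so the usual flattening is unavailable. Since the work of Byun and Wang \cite{BW}, one instead compares the solution, near each boundary point and at each scale, with the solution of a flat problem. A real variable argument on $\Omega_T$ then assembles the comparisons. In \cite{CK}, following Dong and Kim \cite{DK2}, this is the level set method of Caffarelli and Peral \cite{CP} with a weighted ``crawling of ink spots'' lemma. The recent paper \cite{DJK} on the conormal problem also uses level sets. For partially BMO coefficients, Dong and Kim \cite{DK4} assemble the comparisons by a generalized Fefferman--Stein theorem on the rough domain. For second order elliptic equations in more regular domains, Saari, Wang, and Wei \cite{SWW} do so by sparse domination.

Our observation is that no comparison at the rough boundary is needed. Let $\sigma$ be a smooth function comparable to $\lambda^{1/(2m)}+\dist(x,\partial\Omega)^{-1}$, and take bump functions $\zeta$ on the unit ball and $\psi$ on $(1,2)$. We multiply $u$ by
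\[
\eta(x)=\zeta\Big(\frac{x-z}{r}\Big)\,\psi\big(\varepsilon\log(r\sigma(x))\big),\qquad z\in\bR^d,\quad r>0.
\]
The product $\eta u$ lives in a ball of radius $r$, at distance at least $e^{-2/\varepsilon}r$ from $\partial\Omega$. If the flatness constant is small compared with $e^{-2/\varepsilon}$, then $\eta u$ is supported in a half space that approximates $\Omega$ in this ball, and the half space estimate applies to it directly. Since $|D^k\eta|\le N\varepsilon\sigma^k$, the commutators are $\varepsilon$ times terms of Hardy type, which the half space estimate controls. Integrating in $(z,r)$ gives the estimate in $\Omega_T$.

The only $L_p$-theory that we quote is the unweighted theory on a half space for coefficients depending on $t$ alone \cite{DK1}, which is also used in \cite{CK}. We pass from it to $\mathrm{BMO}_x$ coefficients and $A_2$ weights, still on a half space, by Krylov's sharp function argument \cite{Kr}. Working in weighted $L_2$ spaces also shortens the existence proof: an energy solution belongs to every such space with a bounded weight, and extrapolation needs only bounded weights. So we need neither the $L_p$-solvability on Reifenberg flat domains from \cite{DK2} nor the decay estimates at infinity in \cite{CK}.

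Several of the devices are borrowed. Partitions of unity on a half space for which $x_1D\eta$ is small were used by Kim and Krylov \cite{KK} to freeze coefficients. Integration over a continuous family of cutoffs is a device of Krylov. It is used in \cite{DK3}, where $u/x_1$ and $\sqrt\lambda\,u$ are also estimated together. Our form of Rubio de Francia's extrapolation follows Garc\'ia-Cuerva \cite{GC}. To our knowledge, the new point is that such cutoffs reduce a Reifenberg flat domain to a half space.

Sections \ref{sec2} and \ref{sec3} give the notation and the theorems, and Section \ref{sec4} lists the quoted estimates. The half space is treated in Section \ref{sec5} and the reduction to it in Section \ref{sec6}. Section \ref{sec7} proves the theorems, using an approximation lemma from the appendix.

\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
Points of $\bR^{d+1}$ are written $X=(t,x)$, and $D$ denotes differentiation in $x$. We set
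\[
Q_r(X)=(t-r^{2m},t)\times B_r(x),\qquad \cB_r(X)=(t-r^{2m},t+r^{2m})\times B_r(x).
\]
The sets $\cB_r(X)$ are the balls of the parabolic distance, and the H\"older norm $C^{1/2}$ refers to this distance. We write $(f)_Q$ for the average of $f$ over $Q$ and $I_S$ for the indicator function of $S$. Extending $f$ by zero when necessary, we put
\[
\cM_sf(X)=\sup_{r>0}\,(|f|^s)_{\cB_r(X)}^{1/s},\qquad s\ge1.
\]

Throughout, $\lambda>0$ and $\mu=\lambda^{1/(2m)}$. For a positive function $\sigma=\sigma(x)$ and an array $F=(F_\alpha)_{|\alpha|\le m}$, we define
\[
\nabla_\sigma u=\big(\sigma^{m-|\alpha|}D^\alpha u\big)_{|\alpha|\le m},\qquad
\Div_\sigma F=\sum_{|\alpha|\le m}D^\alpha\big(\sigma^{m-|\alpha|}F_\alpha\big).
\]
If $\sigma\le N_0\tau$ on the supports of $u$ and $F$, where $N_0\ge1$, then
\begin{equation}\label{monotone}
|\nabla_\sigma u|\le N_0^m|\nabla_\tau u|,\qquad
\Div_\sigma F=\Div_\tau\tilde F\quad\text{with }\,|\tilde F|\le N_0^m|F|.
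\end{equation}
Equations are understood in the sense of distributions.

\subsection{Weights on a space of homogeneous type}
Let $\cX$ be an open subset of $\bR^k$ with the Euclidean distance, or of $\bR\times\bR^k$ with the parabolic distance. A ball of $\cX$ is the intersection of $\cX$ with a ball centered in $\cX$. We call $\cX$ a space of homogeneous type with doubling constant $K_2$ if doubling the radius multiplies the Lebesgue measure of such a ball by at most $K_2$. For $p\in(1,\infty)$ and $p'=p/(p-1)$, a weight $w$ is in $A_p(\cX)$ if
\[
[w]_{A_p}:=\sup_B\,(w)_B\,(w^{1-p'})_B^{p-1}<\infty,
\]
where $B$ runs over the balls of $\cX$. The letter $\omega$ is reserved for weights in $A_2(\bR^{d+1})$, with respect to the parabolic distance.

\subsection{Function spaces}
The space $L_{p,w}(\Omega_T)$ is $L_p$ with the measure $w\,dX$. Suppose that $\Omega_T\subseteq\cX_1\times\cX_2$, where $\cX_1\subseteq\bR^{d_1}$, $\cX_2\subseteq\bR\times\bR^{d_2}$, and $d_1+d_2=d$. For $w=w_1(x')w_2(t,x'')$ we set
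\[
\|f\|_{L_{p,q,w}(\Omega_T)}=\bigg(\int_{\cX_2}\Big(\int_{\cX_1}|f|^pI_{\Omega_T}w_1\,dx'\Big)^{q/p}w_2\,dx''\,dt\bigg)^{1/q}.
\]
Let $E$ be either of these spaces. It is reflexive. Its dual $E'$ under the unweighted pairing is obtained by replacing $(p,w)$ with $(p',w^{1-p'})$, or $(p,q,w_1,w_2)$ with $(p',q',w_1^{1-p'},w_2^{1-q'})$.

The space $\bH^{-m}_E$ consists of the distributions $\sum_{|\alpha|\le m}D^\alpha f_\alpha$ on $\Omega_T$ with $f_\alpha\in E$. Its norm is the infimum of $\sum\|f_\alpha\|_E$ over all representations. The space $\cH^m_E$ is defined by the norm
\[
\|u\|_{\cH^m_E}=\|u_t\|_{\bH^{-m}_E}+\sum_{|\alpha|\le m}\|D^\alpha u\|_E,
\]
and $\mathring\cH^m_E$ is the closure of $C_0^\infty((-\infty,T]\times\Omega)$ in it. When $E=L_s(\Omega_T)$ we write $\mathring\cH^m_s(\Omega_T)$. As usual, $u\in W^{1,2m}_s$ means that $u_t,u,Du,\dots,D^{2m}u\in L_s$.

Deleting $t$ gives the space $L_{p,q,w}(\Omega)$. The closure of $C_0^\infty(\Omega)$ in the norm $\sum_{|\alpha|\le m}\|D^\alpha u\|_{L_{p,q,w}(\Omega)}$ is denoted by $\mathring W^m_{p,q,w}(\Omega)$.

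\section{Main results}\label{sec3}

The coefficients are defined on all of $\bR^{d+1}$. We assume that
\begin{equation}\label{bounded}
|A^{\alpha\beta}_{ij}|\le\delta^{-1}\quad\text{if }\,|\alpha|=|\beta|=m,\qquad |A^{\alpha\beta}_{ij}|\le K\quad\text{otherwise},
\end{equation}
and that, for all $X\in\bR^{d+1}$, $\xi\in\bR^d$, and $\vartheta\in\bC^n$,
\begin{equation}\label{LH}
\Re\sum_{|\alpha|=|\beta|=m}\sum_{i,j=1}^nA^{\alpha\beta}_{ij}(X)\xi^\alpha\xi^\beta\overline{\vartheta_i}\vartheta_j\ge\delta|\xi|^{2m}|\vartheta|^2.
\end{equation}

\begin{assumption}[$\gamma$]\label{ass}
For some $R_0\in(0,1]$ and all $R\in(0,R_0]$, the following hold.
\begin{enumerate}[(i)]
\item If $X_0=(t_0,x_0)$, where $B_R(x_0)\subset\Omega$ or $x_0\in\partial\Omega$, then
\[
\sum_{|\alpha|=|\beta|=m}\frac1{|Q_R|}\int_{Q_R(X_0)}\big|A^{\alpha\beta}(t,x)-(A^{\alpha\beta}(t,\cdot))_{B_R(x_0)}\big|\,dX\le\gamma.
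\]
\item If $x_0\in\partial\Omega$, then in some orthonormal coordinates with origin $x_0$, which may depend on $R$,
\[
B_R\cap\{y_1>\gamma R\}\subset B_R\cap\Omega\subset B_R\cap\{y_1>-\gamma R\}.
\]
\end{enumerate}
\end{assumption}

The following are Theorems 3.2--3.4 of \cite{CK}. The case $\Omega=\bR^d$ is included.

\begin{theorem}\label{thm1}
Let $\Omega_T\subseteq\cX$, where $\cX\subseteq\bR^{d+1}$ is a space of homogeneous type with doubling constant $K_2$. Let $p\in(1,\infty)$, $w\in A_p(\cX)$ with $[w]_{A_p}\le K_0$, and $E=L_{p,w}(\Omega_T)$. There are $\gamma\in(0,1/6)$ and $N$, depending only on $d,m,n,\delta,p,K_0,K_2$, and $\lambda_0>0$, depending also on $R_0$ and $K$, with the following property. Under Assumption \ref{ass} $(\gamma)$, for $\lambda\ge\lambda_0$ and $f_\alpha\in E$, the system \eqref{system} has a unique solution $u\in\mathring\cH^m_E$, and
\begin{equation}\label{estimate}
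\sum_{|\alpha|\le m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_E\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_E.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Omega_T\subseteq\cX_1\times\cX_2$, where $\cX_1\subseteq\bR^{d_1}$ and $\cX_2\subseteq\bR\times\bR^{d_2}$ are spaces of homogeneous type with doubling constants $K_2'$ and $K_2''$. Let $p,q\in(1,\infty)$ and $w=w_1w_2$, where $w_1\in A_p(\cX_1)$, $w_2\in A_q(\cX_2)$, and $[w_1]_{A_p},[w_2]_{A_q}\le K_0$. Then the conclusion of Theorem \ref{thm1} holds for $E=L_{p,q,w}(\Omega_T)$, with the constants depending on $q,K_2',K_2''$ in place of $K_2$.
\end{theorem}

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, let instead $\cX_2\subseteq\bR^{d_2}$, $\Omega\subseteq\cX_1\times\cX_2$, and $E=L_{p,q,w}(\Omega)$, and let the coefficients be independent of $t$. There are $\gamma,N,\lambda_0$ with the same dependence such that, under Assumption \ref{ass} $(\gamma)$, for $\lambda\ge\lambda_0$ and $f_\alpha\in E$, the system
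\[
(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha\quad\text{in }\,\Omega
\]
has a unique solution $u\in\mathring W^m_{p,q,w}(\Omega)$, and \eqref{estimate} holds.
\end{theorem}

With $F_\alpha=\mu^{|\alpha|-m}f_\alpha$, the system \eqref{system} reads $\cP u=\Div_\mu F$, and \eqref{estimate} is equivalent to $\|\nabla_\mu u\|_E\le N\|F\|_E$.

\section{Some auxiliary results}\label{sec4}

In this section and the next, $H\subset\bR^d$ is an open half space and
\[
H_T=(-\infty,T)\times H,\qquad \cC_r(X)=\cB_r(X)\cap H_T.
\]
Note that $|\cC_r(X)|\ge|\cB_r(X)|/4$ for $X\in H_T$. We also set
\[
\cP_0v=v_t+(-1)^m\sum_{|\alpha|=|\beta|=m}A_0^{\alpha\beta}(t)D^{\alpha+\beta}v+\lambda v,
\]
where the $A_0^{\alpha\beta}(t)$ satisfy \eqref{bounded} and \eqref{LH}. The Dirichlet condition for $v$ means that $D^\alpha v=0$ for $x\in\partial H$ and $|\alpha|<m$.

\begin{theorem}\label{model}
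Let $s\in(1,\infty)$ and $\lambda>0$. The following hold with $N=N(d,m,n,\delta,s)$, all norms being those of $L_s(H_T)$.
\begin{enumerate}[$(a)$]
\item For $G\in L_s(H_T)$ there is a unique $v\in\mathring\cH^m_s(H_T)$ with $\cP_0v=\Div_\mu G$, and $\|\nabla_\mu v\|\le N\|G\|$.
\item For $g\in L_s(H_T)$ there is a unique $v\in W^{1,2m}_s(H_T)$ satisfying the Dirichlet condition and $\cP_0v=g$, and $\|v_t\|+\sum_{k\le2m}\mu^{2m-k}\|D^kv\|\le N\|g\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $H=\{x_1>0\}$ and large $\lambda$, this is a special case of \cite[Theorems 3 and 4]{DK1}. A rigid motion and a parabolic dilation give the general case.
\end{proof}

\begin{lemma}\label{maximal}
Let $E$ be as in Theorem \ref{thm1} or \ref{thm2}. Then $\cM_s$ is bounded on $E$ and on $E'$ for some $s\in(1,2)$. The exponent $s$ and the bounds depend only on $d$, $m$, the exponents of $E$, $K_0$, and the doubling constants.
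\end{lemma}

\begin{proof}
The maximal operator of $\cX$ is bounded on $L_{p,w}(\cX)$, and that of $\cX_1\times\cX_2$ on $L_{p,q,w}(\cX_1\times\cX_2)$, for all exponents and weights as in the two theorems \cite[Theorem 2.2 and Corollary 2.6]{DK4}. For functions supported in $\Omega_T$, these operators dominate a constant multiple of $\cM_1$ on $\Omega_T$. On a space of homogeneous type, an $A_p$ weight is in $A_{p/s}$ for some $s>1$, with controlled constants \cite{HPR}. Choose one $s$ for all the weights defining $E$ and $E'$, and apply the maximal theorem to $|f|^s$ with the exponents divided by $s$.
\end{proof}

\begin{theorem}[Fefferman--Stein inequality]\label{FS}
Let $[\omega]_{A_2}\le K_1$ and $f\in L_{2,\omega}(H_T)$, and set $f^\#(X)=\sup_{r>0}\big(|f-(f)_{\cC_r(X)}|\big)_{\cC_r(X)}$. Then
\[
\|f\|_{L_{2,\omega}(H_T)}\le N(d,m,K_1)\|f^\#\|_{L_{2,\omega}(H_T)}.
\]
\end{theorem}

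\begin{proof}
The set $H_T$ is a space of homogeneous type of infinite measure, on which $\omega$ has $A_2$ constant at most $16K_1$. See, for instance, \cite[Theorem 2.3 (ii)]{DK4}.
\end{proof}

\section{Estimates on a half space}\label{sec5}

We begin with the standard local regularity for $\cP_0$; compare \cite[Lemma 5.1]{CK}. Fix $\ell=2(d+2m)+1$.

\begin{lemma}\label{local}
Let $s\in(1,2)$, $0<a<b$, and $X\in H_T$. Suppose that $v\in W^{1,2m}_\ell(\cC_b(X))$ satisfies $\cP_0v=0$ in $\cC_b(X)$ and the Dirichlet condition on $B_b(x)\cap\partial H$. Then
\[
\sum_{|\alpha|\le m}\|D^\alpha v\|_{C^{1/2}(\cC_a(X))}\le N\|v\|_{L_s(\cC_b(X))},
\]
where $N=N(d,m,n,\delta,s,a,b)$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Each $\cC_r=\cC_r(X)$ is the product of an interval of length comparable to $r^{2m}$ and a convex set containing half of $B_r(x)$. Hence the interpolation and embedding inequalities below are uniform in $X$ and $T$.

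Let $a\le r<R\le b$ and $p\in[s,\ell]$. Apply Theorem \ref{model} $(b)$ to $\varphi v$, where $\varphi\in C_0^\infty(\cB_R(X))$ is a standard cutoff equal to $1$ on $\cB_r(X)$. By interpolation,
\begin{align*}
\|v_t\|_{L_p(\cC_r)}+\|D^{2m}v\|_{L_p(\cC_r)}
&\le N\sum_{k<2m}(R-r)^{k-2m}\|D^kv\|_{L_p(\cC_R)}\\
&\le\tfrac12\|D^{2m}v\|_{L_p(\cC_R)}+N(R-r)^{-2m}\|v\|_{L_p(\cC_R)}.
\end{align*}
The usual iteration over the radii \cite[Chapter V, Lemma 3.1]{Gi} removes the first term on the right. Thus $\|v\|_{W^{1,2m}_p(\cC_r)}\le N\|v\|_{L_p(\cC_R)}$, with $N$ depending also on $r$ and $R$. Since $W^{1,2m}_p\subset L_{p_1}$ for $0\le1/p-1/p_1<2m/(d+2m)$, finitely many applications give $\|v\|_{W^{1,2m}_\ell(\cC_a)}\le N\|v\|_{L_s(\cC_b)}$. Finally, $D^\alpha$ maps $W^{1,2m}_\ell$ into $C^{1/2}$ for $|\alpha|<2m$. For the two embeddings, see \cite[Sections 10 and 18]{BIN}.
\end{proof}

Next we build Hardy's inequality into both sides of the equation, by replacing $\mu$ with
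\[
\tau(x)=\mu+\dist(x,\partial H)^{-1}.
\]

\begin{lemma}\label{hardy}
Let $s\in(1,2)$ and $G\in L_s(H_T)$. There is a unique $v\in\mathring\cH^m_s(H_T)$ with $\cP_0v=\Div_\tau G$, and $V=\nabla_\tau v$ satisfies
\begin{equation}\label{Ls}
\|V\|_{L_s(H_T)}\le N\|G\|_{L_s(H_T)}.
\end{equation}
If $X\in H_T$ and $G=0$ in $\cC_R(X)$, then
\begin{equation}\label{osc}
\osc_{\cC_{\kappa R}(X)}V\le N\kappa^{1/2}(|V|^s)^{1/s}_{\cC_R(X)},\qquad0<\kappa\le1/8.
\end{equation}
Here $N=N(d,m,n,\delta,s)$.
\end{lemma}

\begin{proof}
We may take $H=\{x_1>0\}$. If $h$ satisfies the Dirichlet condition and $1\le j\le m-|\alpha|$, Taylor's formula gives
\begin{equation}\label{taylor}
\frac{D^\alpha h(t,x)}{x_1^{j}}=\int_0^1\frac{(1-\theta)^{j-1}}{(j-1)!}(D_1^jD^\alpha h)(t,\theta x_1,x_2,\dots,x_d)\,d\theta.
\end{equation}
Expanding the powers of $\tau=\mu+1/x_1$ and using Minkowski's inequality, we get Hardy's inequality in the form
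\[
\|\nabla_\tau h\|_{L_p(H_T)}\le N\|\nabla_\mu h\|_{L_p(H_T)},\qquad1<p<\infty.
\]
Apply it to test functions with $p=s'$. The Hahn--Banach theorem then gives $\Div_\tau G=\Div_\mu\tilde G$ with $\|\tilde G\|_{L_s}\le N\|G\|_{L_s}$. Theorem \ref{model} $(a)$ and Hardy's inequality with $p=s$ now give the unique solvability and \eqref{Ls}.

For \eqref{osc}, we may assume by scaling that $R=8$, and by \eqref{Ls} that $G\in C_0^\infty(H_T)$. Then $v$ is the solution in Theorem \ref{model} $(b)$ with $g=\Div_\tau G$. It coincides with the solution $\tilde v$ for the exponent $\ell$. Indeed, for $c\in(0,1)$ the function $h(Y)=e^{-c\sqrt{1+|Y|^2}}(v-\tilde v)(Y)$ lies in $W^{1,2m}_s(H_T)$, and $|\cP_0h|\le Nc\sum_{k<2m}|D^kh|$. So Theorem \ref{model} $(b)$ forces $h=0$ when $c$ is small. Thus $v\in W^{1,2m}_\ell(H_T)$.

It suffices to show that
\begin{equation}\label{holder}
\|V\|_{C^{1/2}(\cC_1(X))}\le N\|V\|_{L_s(\cC_8(X))}.
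\end{equation}
Suppose that $x_1\ge3$. The mollifications in $x$ of $D^\alpha v$ solve the homogeneous system in $\cC_{3/2}(X)$, so Lemma \ref{local} gives $\|D^\alpha v\|_{C^{1/2}(\cC_1(X))}\le N\|D^\alpha v\|_{L_s(\cC_2(X))}$ for $|\alpha|\le m$. On $B_2(x)$ the function $\tau$ is comparable to $\tau(x)$, and $|D\tau|\le\tau$. This proves \eqref{holder}.

Suppose that $x_1<3$. For points of $\cC_1(X)$, the segment in \eqref{taylor} lies in $\cC_4(X)$. By \eqref{taylor} and Lemma \ref{local},
\[
\|V\|_{C^{1/2}(\cC_1(X))}\le N\|\nabla_\mu v\|_{C^{1/2}(\cC_4(X))}\le N(1+\mu)^m\|v\|_{L_s(\cC_8(X))}.
\]
Since $\tau\ge\mu+1/11$ on $\cC_8(X)$ and $\tau^m|v|\le|V|$, we again obtain \eqref{holder}.
\end{proof}

\begin{proposition}\label{flat}
Let $[\omega]_{A_2}\le K_1$, and let $\cL$ have no lower order terms. There are $\gamma_1\in(0,1/6)$ and $N$, depending only on $d,m,n,\delta,K_1$, with the following property. Suppose that Assumption \ref{ass} $(\gamma)$ {\rm(i)} holds with $\gamma\le\gamma_1$, and that $S\subset\Omega\cap H$ is a compact set of diameter at most $\gamma R_0$. Let $u\in C_0^\infty((-\infty,T]\times H)$ vanish for $x\notin S$ and satisfy $\cP u=\Div_\tau F$ in $H_T$, where $F\in L_{2,\omega}(H_T)$ has bounded support. Then
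\[
\|\nabla_\tau u\|_{L_{2,\omega}(H_T)}\le N\|F\|_{L_{2,\omega}(H_T)}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{maximal}, we can fix $1<s<s_1<2$ so that $\cM_{s_1}$ is bounded on $L_{2,\omega}(\bR^{d+1})$. In particular, $F\in L_s(H_T)$. Let $X\in H_T$ and $R>0$. Write $A$ for the array of leading coefficients, and define $\cP_0$ by $A_0(t)=(A(t,\cdot))_{B_R(x)}$. We claim that
\begin{equation}\label{small}
(|A-A_0|I_S)_{\cB_R(X)}\le N\gamma.
\end{equation}
If $R>R_0/2$, this holds because $|S|\le N\gamma^d|B_R|$. Let $R\le R_0/2$, and let $B_R(x)$ meet $S$. Then either $B_R(x)\subset\Omega$, or $B_R(x)\subset B_{2R}(x_0)$ for some $x_0\in\partial\Omega$. We get \eqref{small} by applying Assumption \ref{ass} (i) to the two halves of $\cB_R(X)$ or of $\cB_{2R}(t,x_0)$, respectively.

Put $U=\nabla_\tau u$. Then $\cP_0u=\Div_\tau G$ with $|G|\le|F|+N|A-A_0|I_S|U|$. By \eqref{small}, the boundedness of $A$, and H\"older's inequality,
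\[
(|G|^s)^{1/s}_{\cC_R}\le N\cM_{s_1}F(X)+N\gamma^{\frac1s-\frac1{s_1}}\cM_{s_1}U(X),
\]
where $\cC_R=\cC_R(X)$. Lemma \ref{hardy}, applied to $GI_{\cC_R}$ and to $G-GI_{\cC_R}$, gives $U=W+V$, where $(|W|^s)_{\cC_R}\le N(|G|^s)_{\cC_R}$ and $V$ satisfies \eqref{osc}. Hence, for $\kappa\le1/8$,
\begin{align*}
\big(|U-(U)_{\cC_{\kappa R}}|\big)_{\cC_{\kappa R}}
&\le2(|W|)_{\cC_{\kappa R}}+\osc_{\cC_{\kappa R}}V\\
&\le N\kappa^{-d-2m}(|G|^s)^{1/s}_{\cC_R}+N\kappa^{1/2}(|U|^s)^{1/s}_{\cC_R}.
\end{align*}
Take the supremum over $R$ and use Theorem \ref{FS}. In the norm of $L_{2,\omega}(H_T)$,
\[
\|U\|\le N\kappa^{-d-2m}\|F\|+N\big(\kappa^{1/2}+\kappa^{-d-2m}\gamma^{\frac1s-\frac1{s_1}}\big)\|U\|.
\]
As $\|U\|<\infty$, it remains to choose first $\kappa$ and then $\gamma_1$ small.
\end{proof}

\section{Partition of unity argument}\label{sec6}

Let $\rho(x)=\dist(x,\bR^d\setminus\Omega)$. We take a regularized distance $\tilde\rho\in C^\infty(\Omega)$, which satisfies $\rho/N(d)\le\tilde\rho\le\rho$ and $|D^k\tilde\rho|\le N(d,k)\rho^{1-k}$; see \cite[Chapter VI, Theorem 2]{St}. Set
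\[
\sigma=\mu+1/\tilde\rho,
\]
with $\sigma=\mu$ if $\Omega=\bR^d$. Then $|D^k\log\sigma|\le N(d,k)\sigma^k$ for $k\ge1$.

Fix real functions $\zeta\in C_0^\infty(B_1)$ and $\psi\in C_0^\infty((1,2))$ with $\int\zeta^2=\int\psi^2=1$. For $\varepsilon\in(0,1)$, $z\in\bR^d$, $r>0$, and $x\in\Omega$, define
\begin{gather*}
\eta_{z,r}(x)=\zeta\Big(\frac{x-z}{r}\Big)\,\psi\big(\varepsilon\log(r\sigma(x))\big),\qquad d\nu=\varepsilon\,\frac{dz\,dr}{r^{d+1}},\\
S_{z,r}=\big\{x\in\Omega:\ |x-z|\le r,\ \ e^{1/\varepsilon}\le r\sigma(x)\le e^{2/\varepsilon}\big\}.
\end{gather*}
On $S_{z,r}$ we have $\rho\ge1/\sigma\ge e^{-2/\varepsilon}r$, so $S_{z,r}$ is a compact subset of $\Omega$. It contains the support of $\eta_{z,r}$.

\begin{lemma}\label{partition}
Write $\eta=\eta_{z,r}$ and $S=S_{z,r}$.
\begin{enumerate}[$(a)$]
\item For every $x\in\Omega$, we have $\int\eta^2(x)\,d\nu=1$ and $\int I_S(x)\,d\nu=|B_1|$.
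\item We have $|\eta|\le NI_S$ and $|D^k\eta|\le N\varepsilon\sigma^kI_S$ for $1\le k\le m$, where $N=N(d,m)$.
\item Suppose that Assumption \ref{ass} $(\gamma)$ {\rm(ii)} holds and that
\begin{equation}\label{choice}
12\gamma<e^{-2/\varepsilon},\qquad\mu\ge\frac{2e^{2/\varepsilon}}{\gamma R_0}.
\end{equation}
If $S\ne\emptyset$, then $\operatorname{diam}S\le\gamma R_0$, and there is an open half space $H\supset S$ such that $\dist(x,\partial H)\le3\rho(x)$ for $x\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, integrate in $z$ and then take $\varepsilon\log(r\sigma(x))$ as a new variable in place of $r$.

For $(b)$, let $k\ge1$. By the chain rule, the $k$th derivatives of the second factor of $\eta$ are bounded by $N\varepsilon\sigma^k$. Those of the first factor are bounded by $Nr^{-k}$, and $r^{-1}\le e^{-1/\varepsilon}\sigma\le\varepsilon\sigma$ on $S$.

For $(c)$, note that $2r\le2e^{2/\varepsilon}/\mu\le\gamma R_0$, which bounds the diameter. If $B_{2r}(z)\subset\Omega$, take $H=\{y_1>z_1-2r\}$. Then $\dist(x,\partial H)\le3r\le3\rho(x)$ on $S$.

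Otherwise $B_{2r}(z)$ contains a point $x_0\in\partial\Omega$. Use the coordinates of Assumption \ref{ass} (ii) for $x_0$ and $R=6r\le R_0$, and take $H=\{y_1>\gamma R\}$. Let $x\in S$, so that $x\in B_{R/2}\cap\Omega$. The point $(-\gamma R,x_2,\dots,x_d)$ lies in $B_R\setminus\Omega$, and therefore
\[
x_1+\gamma R\ge\rho(x)\ge e^{-2/\varepsilon}r>2\gamma R.
\]
Thus $x\in H$. The ball with center $x$ and radius $x_1-\gamma R$ lies in $B_R\cap H\subset\Omega$, so $\dist(x,\partial H)\le\rho(x)$.
\end{proof}

\begin{proposition}\label{main}
Let $K_1\ge1$. There are $\gamma\in(0,1/6)$ and $N$, depending only on $d,m,n,\delta,K_1$, and $\lambda_0$, depending also on $R_0$ and $K$, with the following property. Suppose that Assumption \ref{ass} $(\gamma)$ holds, $\lambda\ge\lambda_0$, and $[\omega]_{A_2}\le K_1$. If $u\in C_0^\infty((-\infty,T]\times\Omega)$ satisfies $\cP u=\Div_\sigma F$ in $\Omega_T$ with $F\in L_{2,\omega}(\Omega_T)$, then
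\[
\|\nabla_\sigma u\|_{L_{2,\omega}(\Omega_T)}\le N\|F\|_{L_{2,\omega}(\Omega_T)}.
\]
The same statement holds with $\mu$ in place of $\sigma$.
\end{proposition}

\begin{proof}
The last assertion follows from the first and \eqref{monotone}, as $\mu\le\sigma$. Write $U=\nabla_\sigma u$ and $\|\cdot\|=\|\cdot\|_{L_{2,\omega}(\Omega_T)}$, and note that $\|U\|<\infty$. Multiplying $F$ by a cutoff in $t$ that equals $1$ near the support of $u$, we may assume that $F$ vanishes for large $|t|$.

Suppose first that $\cL$ has no lower order terms. Let $\varepsilon\in(0,1)$, and let $\gamma\le\gamma_1$ and $\mu$ satisfy \eqref{choice}. The constants $N$ below do not depend on $\varepsilon$, $\gamma$, or $\mu$. For $\eta=\eta_{z,r}$ and $S=S_{z,r}\neq\emptyset$,
\[
\cP(\eta u)=\eta\Div_\sigma F+(-1)^m\sum_{|\alpha|=|\beta|=m}\Big(D^\alpha\big(A^{\alpha\beta}[D^\beta,\eta]u\big)+[D^\alpha,\eta]\big(A^{\alpha\beta}D^\beta u\big)\Big),
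\]
where $[D^\alpha,\eta]h=D^\alpha(\eta h)-\eta D^\alpha h$. The Leibniz rule and Lemma \ref{partition} $(b)$ give
\begin{equation}\label{comm1}
|\nabla_\sigma(\eta u)-\eta U|\le N\varepsilon|U|I_S.
\end{equation}
In particular, this bounds $[D^\beta,\eta]u$. In the other two terms we use the identity
\[
\eta D^\alpha h=D^\alpha(\eta h)+\sum_{\alpha'\le\alpha,\ \alpha'\ne\alpha}(-1)^{|\alpha-\alpha'|}\binom{\alpha}{\alpha'}D^{\alpha'}\big(hD^{\alpha-\alpha'}\eta\big),
\]
in which $|hD^{\alpha-\alpha'}\eta|\le N\varepsilon\sigma^{m-|\alpha'|}\,|\sigma^{|\alpha|-m}h|\,I_S$. We obtain
\begin{equation}\label{comm2}
\cP(\eta u)=\Div_\sigma F^\eta,\qquad|F^\eta|\le N(|F|+\varepsilon|U|)I_S.
\end{equation}

Let $H$ be the half space from Lemma \ref{partition} $(c)$. Both sides of the equation in \eqref{comm2} are supported in $\{x\in S\}$, so it holds in $H_T$. Moreover, $\sigma\le N(d)\tau$ on $S$. By \eqref{monotone} and Proposition \ref{flat}, we have $\|\nabla_\sigma(\eta u)\|\le N\|F^\eta\|$. With \eqref{comm1} and \eqref{comm2}, this gives
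\[
\int_{\Omega_T}\eta_{z,r}^2|U|^2\omega\,dX\le N\int_{\Omega_T}I_{S_{z,r}}\big(|F|^2+\varepsilon^2|U|^2\big)\omega\,dX.
\]
Integrating with respect to $\nu$ and using Lemma \ref{partition} $(a)$, we arrive at
\[
\|U\|^2\le N\|F\|^2+N\varepsilon^2\|U\|^2.
\]
Fix $\varepsilon$ with $N\varepsilon^2\le1/2$, and then choose $\gamma\le\gamma_1$ and $\lambda_0\ge1$ according to \eqref{choice}. This proves the estimate.

If there are lower order terms, we move them to the right-hand side. Since $\sigma\ge\mu\ge1$, this changes $F$ by at most $NK\mu^{-1}|U|$, which is absorbed after enlarging $\lambda_0$.
\end{proof}

\section{Proofs of main theorems}\label{sec7}

The next lemma passes from bounded weights on $\bR^{d+1}$ to the space $E$ in one step.

\begin{lemma}\label{extrapolation}
Let $E$ be as in Theorem \ref{thm1} or \ref{thm2}. There are $K_1\ge1$ and $N$, depending only on the parameters in Lemma \ref{maximal}, with the following property. Let $F\in E$, let $U$ be measurable, and suppose that
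\begin{equation}\label{hyp}
\int_{\Omega_T}|U|^2\omega\,dX\le N_0^2\int_{\Omega_T}|F|^2\omega\,dX
\end{equation}
for every bounded $\omega$ with $[\omega]_{A_2}\le K_1$. Then $\|U\|_E\le NN_0\|F\|_E$.
\end{lemma}

\begin{proof}
Take $s$ from Lemma \ref{maximal}. We use the theorem of Coifman and Rochberg \cite{CR}: if $\cM_sf$ is finite and nonzero at one point, then it is so almost everywhere, and
\[
(\cM_sf)_{\cB}\le N_1\operatorname*{ess\,inf}_{\cB}\cM_sf,\qquad N_1=N_1(d,m,s),
\]
for every ball $\cB=\cB_r(X)$. (The proof is the same for parabolic balls. Kolmogorov's inequality handles the part of $f$ in $\cB_{3r}(X)$, and the maximal function of the rest is comparable to a constant on $\cB$.)

We may assume that $F\ne0$. Let $g\in E'$ be nonnegative and nonzero, and put $\omega=\cM_sg/\cM_sF$. Then $[\omega]_{A_2}\le N_1^2$. The truncations $\omega_k=\min(\omega,k)$ satisfy
\[
(\omega_k)_\cB(\omega_k^{-1})_\cB\le\min\big((\omega)_\cB,k\big)\big((\omega^{-1})_\cB+k^{-1}\big)\le N_1^2+1=:K_1.
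\]
So \eqref{hyp} holds for $\omega$ by monotone convergence. Since $|F|\le\cM_sF$ and $g\le\cM_sg$, we get, with all integrals over $\Omega_T$,
\begin{align*}
\int|U|g&\le N_0\Big(\int|F|^2\omega\Big)^{1/2}\Big(\int g^2\omega^{-1}\Big)^{1/2}\\
&\le N_0\Big(\int|F|\,\cM_sg\Big)^{1/2}\Big(\int g\,\cM_sF\Big)^{1/2}\le NN_0\|F\|_E\|g\|_{E'}.
\end{align*}
The lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
After decreasing $\delta$ in terms of $d$ and $m$, we may assume that $\cL_1=\sum_{|\alpha|=m}D^{2\alpha}$ satisfies \eqref{bounded} and \eqref{LH}. Take $K_1$ from Lemma \ref{extrapolation}, and then $\gamma$ and $\lambda_0$ from Proposition \ref{main}.

\emph{Estimate and uniqueness.} Let $u\in\mathring\cH^m_E$ satisfy $\cP u=\Div_\mu F$ with $F\in E$. Take $u_k\in C_0^\infty((-\infty,T]\times\Omega)$ converging to $u$ in $\cH^m_E$. Then $\cP u_k=\Div_\mu F_k$ for some $F_k\to F$ in $E$. Proposition \ref{main} and Lemma \ref{extrapolation} give $\|\nabla_\mu u_k\|_E\le N\|F_k\|_E$. In the limit we obtain \eqref{estimate}, and with it uniqueness.

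\emph{Existence.} The same approximation in $\mathring\cH^m_2(\Omega_T)$ shows that
\begin{equation}\label{energy}
\|\nabla_\mu u\|_{L_{2,\omega}(\Omega_T)}\le N\|F\|_{L_{2,\omega}(\Omega_T)}
\end{equation}
whenever $u\in\mathring\cH^m_2(\Omega_T)$, $F\in L_2(\Omega_T)$, $\cP u=\Div_\mu F$, and $\omega$ is bounded with $[\omega]_{A_2}\le K_1$. This applies equally to $\theta\cL+(1-\theta)\cL_1$ for $\theta\in[0,1]$. For $\cL_1$ the form is coercive, so the system is solvable in $\mathring\cH^m_2(\Omega_T)$ on any open set $\Omega$ by the classical variational theory \cite[Chapter 3]{LM}. By \eqref{energy} with $\omega=1$ and the method of continuity, the same is true for $\cL$.

Now let $F\in E\cap L_2(\Omega_T)$, and let $u\in\mathring\cH^m_2(\Omega_T)$ be the solution. By \eqref{energy} and Lemma \ref{extrapolation}, we have $\nabla_\mu u\in E$. The equation then gives $u\in\cH^m_E$, and Lemma \ref{density} below gives $u\in\mathring\cH^m_E$. Since $E\cap L_2(\Omega_T)$ is dense in $E$, existence for all $F\in E$ follows from \eqref{estimate}.
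\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
A weight in $A_2(\bR^d)$ belongs to $A_2(\bR^{d+1})$ with the same constant. For $u\in C_0^\infty(\Omega)$, apply Proposition \ref{main} with $T=\infty$ to $\varphi(t)u(x)$, where $\varphi\in C_0^\infty(\bR)$ is fixed and nonzero. The extra term $\varphi'u$ equals $\Div_\mu G$ with $|G|\le\lambda^{-1}|\varphi'||\nabla_\mu u|$, so it is absorbed after enlarging $\lambda_0$. This gives the elliptic version of Proposition \ref{main} with $\mu$ in place of $\sigma$. Lemmas \ref{maximal}, \ref{extrapolation}, and \ref{density} and the preceding proof now apply with the variable $t$ deleted. The solvability for $\cL_1$ comes from the Lax--Milgram theorem.
\end{proof}

\section{Appendix}

It remains to check that an energy solution with finite $\cH^m_E$-norm satisfies the boundary condition in the sense of $\mathring\cH^m_E$.

\begin{lemma}\label{density}
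Let $E$ be as in Theorem \ref{thm1} or \ref{thm2}, and let Assumption \ref{ass} $(\gamma)$ {\rm(ii)} hold with $\gamma<1/6$. Then $\cH^m_E\cap\mathring\cH^m_2(\Omega_T)\subset\mathring\cH^m_E$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<R_0$. Take $\chi_0\in C^\infty(\bR^d)$ with $\chi_0=0$ where $\rho\le2\varepsilon$, $\chi_0=1$ where $\rho\ge3\varepsilon$, and $|D^k\chi_0|\le N\varepsilon^{-k}$. Set $\chi(X)=\chi_0(x)\chi_1(\varepsilon X)$, where $\chi_1\in C_0^\infty(\bR^{d+1})$ is fixed and equals $1$ near the origin. Let $J$ be convolution with a smooth kernel of integral $1$, bounded by $N/|\cB_\varepsilon|$ and supported in $\cB_\varepsilon(0)\cap\{t>0\}$. Let $J^*$ be its transpose.

For $h\in\mathring\cH^m_2(\Omega_T)$, extension by zero commutes with $\nabla_1h=(D^\alpha h)_{|\alpha|\le m}$. We claim that, for $X\in\Omega_T$ and $|\alpha|+|\beta|\le m$,
\begin{equation}\label{poincare}
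\Big(\sup_{\cB_\varepsilon(X)}|D^\alpha\chi|\Big)(|D^\beta h|)_{\cB_\varepsilon(X)}\le N\cM_1(\nabla_1h)(X).
\end{equation}
If $\rho(x)\ge4\varepsilon$, the supremum is at most $N$ and the claim is clear. Otherwise the supremum is at most $N\varepsilon^{-|\alpha|}$, and a fixed fraction of $B_{5\varepsilon}(x)$ lies outside $\Omega$, where $\nabla_1h$ vanishes. The claim then follows by applying the Poincar\'e inequality $|\alpha|$ times in this ball and integrating in time.

Let $u\in\cH^m_E\cap\mathring\cH^m_2(\Omega_T)$, and put $u^\varepsilon=\chi Ju\in C_0^\infty((-\infty,T]\times\Omega)$. For $\phi\in C_0^\infty(\Omega_T)$ we have $J^*(\chi\phi)\in C_0^\infty(\Omega_T)$, and \eqref{poincare} gives
\[
|\nabla_1u^\varepsilon|\le N\cM_1(\nabla_1u),\qquad|\nabla_1J^*(\chi\phi)|\le N\cM_1(\nabla_1\phi)\quad\text{in }\,\Omega_T.
\]
By Lemma \ref{maximal}, $\nabla_1u^\varepsilon$ is bounded in $E$ uniformly in $\varepsilon$, and
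\[
|\langle u^\varepsilon_t,\phi\rangle|=\big|\langle u_t,J^*(\chi\phi)\rangle+\langle\chi_tJu,\phi\rangle\big|\le N\|u\|_{\cH^m_E}\|\nabla_1\phi\|_{E'}.
\]
By the Hahn--Banach theorem, $u^\varepsilon_t$ is bounded in $\bH^{-m}_E$. Thus $u^\varepsilon$ is bounded in $\mathring\cH^m_E$. This space is reflexive, being built from $E$ by finite products, a quotient, and closed subspaces. Hence $u^\varepsilon$ converges weakly in $\mathring\cH^m_E$ along a sequence $\varepsilon\to0$. The limit is $u$, because $u^\varepsilon\to u$ in $L_2(\Omega_T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIN} O.~V. Besov, V.~P. Il'in, and S.~M. Nikol'skii, \emph{Integral representations of functions and imbedding theorems}, Vols. I and II, Winston, Washington, 1978 and 1979.

\bibitem{BW} S.-S. Byun and L. Wang, Elliptic equations with BMO coefficients in Reifenberg domains, \emph{Comm. Pure Appl. Math.} 57 (2004), 1283--1310.

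\bibitem{CP} L.~A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CK} J. Choi and D. Kim, Weighted $L_{p,q}$-estimates for higher order elliptic and parabolic systems with $\mathrm{BMO}_x$ coefficients on Reifenberg flat domains, arXiv:1705.02632.

\bibitem{CR} R.~R. Coifman and R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.

\bibitem{DJK} H. Dong, P. Jung, and D. Kim, $L_p$-estimates of the conormal derivative problem for parabolic equations with time measurable coefficients and $A_p$-weights, arXiv:2510.21139.

\bibitem{DK1} H. Dong and D. Kim, On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 889--941.

\bibitem{DK2} H. Dong and D. Kim, Higher order elliptic and parabolic systems with variably partially BMO coefficients in regular and irregular domains, \emph{J. Funct. Anal.} 261 (2011), 3279--3327.

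\bibitem{DK3} H. Dong and D. Kim, Elliptic and parabolic equations with measurable coefficients in weighted Sobolev spaces, \emph{Adv. Math.} 274 (2015), 681--735.

\bibitem{DK4} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5081--5130.

\bibitem{GC} J. Garc\'ia-Cuerva, An extrapolation theorem in the theory of $A_p$ weights, \emph{Proc. Amer. Math. Soc.} 87 (1983), 422--426.

\bibitem{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez, and E. Rela, Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type, \emph{J. Funct. Anal.} 263 (2012), 3883--3899.

\bibitem{KK} K.-H. Kim and N.~V. Krylov, On the Sobolev space theory of parabolic and elliptic equations in $C^1$ domains, \emph{SIAM J. Math. Anal.} 36 (2004), 618--642.

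\bibitem{Kr} N.~V. Krylov, Parabolic and elliptic equations with VMO coefficients, \emph{Comm. Partial Differential Equations} 32 (2007), 453--475.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{SWW} O. Saari, H.-Y. Wang, and Y. Wei, Sparse gradient bounds for divergence form elliptic equations, arXiv:2402.16213.

\bibitem{St} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
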